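\documentclass[a4paper,12pt]{amsart}

\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}

\newcommand{\BC}{{\mathbb{C}}}
\newcommand{\BF}{{\mathbb{F}}}
\newcommand{\BP}{{\mathbb{P}}}
\newcommand{\BQ}{{\mathbb{Q}}}
\newcommand{\BR}{{\mathbb{R}}}
\newcommand{\BZ}{{\mathbb{Z}}}
\newcommand{\CH}{{\mathcal H}}
\newcommand{\Mbar}{{\overline M}}
\newcommand{\Orth}{{\rm O}}
\newcommand{\ev}{\mathop{\rm ev}\nolimits}
\newcommand{\one}{\mathsf{1}}
\newcommand{\pt}{{\mathsf{p}}}
\newcommand{\sfA}{{\mathsf{A}}}
\newcommand{\sfK}{{\mathsf{K}}}
\newcommand{\sfN}{{\mathsf{N}}}
\newcommand{\sfr}{{\mathsf{r}}}
\newcommand{\sft}{{\mathsf{t}}}

\begin{document}
\baselineskip=16pt
\parskip=5pt

\title[A gluing formula for K3 surfaces]
{A gluing formula for Gromov--Witten classes of K3 surfaces}
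\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Buelles proved that the reduced virtual class of a K3 surface $S$, in a
primitive curve class, carries tautological classes on $\Mbar_{g,n}$ to
tautological classes on $S^n$ and conversely. We give a short proof. The
first direction follows from the local Torelli theorem and one involution.
For the second, the splitting axioms remove all insertions, and a closed
formula expresses what remains through the absolute Gromov--Witten classes
of the rational elliptic surface and of $E\times\BP^1$.
\end{abstract}

\maketitle

\setcounter{section}{-1}

\section{Introduction}

\subsection{Tautological classes}
Let $S$ be a complex projective K3 surface and let $\beta\in H^2(S,\BZ)$ be
a non-zero effective class. For $2g-2+n>0$, the reduced virtual class and
the maps
\[
\Mbar_{g,n}\xleftarrow{\ \pi\ }\Mbar_{g,n}(S,\beta)\xrightarrow{\ \ev\ }S^n
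\]
form a correspondence, which acts on cohomology\footnote{Coefficients are
complex. All maps and subrings in the theorems are defined over $\BQ$, so
the rational statements follow.} in both directions:
\begin{align*}
Z^S_{g,n,\beta}(\alpha)
 &=\ev_*\big(\pi^*\alpha\cap[\Mbar_{g,n}(S,\beta)]^{red}\big)\in H^*(S^n)\,,\\
\Omega^S_{g,n,\beta}(v)
 &=\pi_*\big(\ev^*v\cap[\Mbar_{g,n}(S,\beta)]^{red}\big)\in H^*(\Mbar_{g,n})\,.
\end{align*}
For any other target $X$, the classes $\Omega^X$ are formed with the
ordinary virtual class.

Write $R^*(\Mbar_{g,n})\subset H^*(\Mbar_{g,n})$ for the tautological ring.
Tautological classes are stable under push-forward and pullback along
forgetful and gluing maps~\cite{FP05,GP03}. Let $R^*(S^n)\subset H^*(S^n)$
be the subring generated by the diagonals and by the pullbacks of $\beta$
and of the point class $\pt$ from the factors.\footnote{The point class is
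included as in~\cite[Sec.\ 2.1]{Bu19}. It is a redundant generator unless
$\langle\beta,\beta\rangle=0$.} Our purpose is to reprove the two main
results of Buelles~\cite{Bu19}.

\begin{thm}\label{thm:1}
If $\beta$ is primitive, then $Z^S_{g,n,\beta}$ maps $R^*(\Mbar_{g,n})$ into
$R^*(S^n)$.
\end{thm}

\begin{thm}\label{thm:2}
If $\beta$ is primitive, then $\Omega^S_{g,n,\beta}$ maps $R^*(S^n)$ into
$R^*(\Mbar_{g,n})$.
\end{thm}

The main simplification concerns Theorem~\ref{thm:2}. The proof
in~\cite{Bu19} carries the insertions through a degeneration of
Maulik--Pandharipande--Thomas~\cite{MPT10}. It then determines the resulting
relative classes by an induction, relative virtual localization, rubber
calculus, and the formula for double ramification cycles with target. We
keep the degeneration, and we also use the known cases of toric
varieties~\cite{GP99} and curves~\cite{FP05,Ja17}. However, we dispose of
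the insertions before degenerating, and the relative classes then cancel out
of the formulae. Relative localization, rubber calculus and double
ramification cycles are not needed. Neither are the reconstruction theorems
of~\cite{ABPZ23,MR25}, which treat the analogous question for ordinary
virtual classes.

Theorem~\ref{thm:1} is proved in~\cite{Bu19} by monodromy and a boundary
induction which excludes the sign representation.
Oberdieck~\cite{Ob22,Ob25} removed the induction, and the primitivity
assumption, by using the Zariski density of the monodromy group in the full
stabilizer of $\beta$. We obtain invariance under the same stabilizer
without any information on the monodromy group and without a density
theorem.

\subsection{Gluing formula}\label{subsec:gluing}
Let $R$ be the blow-up of $\BP^2$ at the base points of a general pencil of
cubics, let $E\subset R$ be a smooth fiber, and put $P=E\times\BP^1$. On
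$R$, on $P$, and on an elliptic K3 surface $S$ with a section, we write
\[ \beta_h=B+hF\,, \]
where $B$ is a section and $F$ is a fiber of the map to $\BP^1$.

We interpret $\Mbar_{g,k}$ as a point when $2g-2+k\leq0$. In genus $0$ this
point stands for $\BP^1$ with $k$ markings. Consider the spaces of formal
series
\[
\CH_k=\prod_{g,h\geq0}H^{even}(\Mbar_{g,k})\,u^gq^h\,,\qquad k=0,1,2\,.
\]
For $k,l\in\{1,2\}$, attach the last marking of one curve to the first
marking of another and stabilize. Push-forward along the resulting maps
\[ \Mbar_{g,k}\times\Mbar_{g',l}\to\Mbar_{g+g',k+l-2} \]
defines a product $\star\colon\CH_k\times\CH_l\to\CH_{k+l-2}$. Each of these
maps is a boundary map, a forgetful map, the identity, or the map to a
point. Hence $\star$ preserves series with tautological coefficients.

For $y\in\CH_2$ we have $(x\star y)\star z=x\star(y\star z)$, since both
sides stabilize the same chain of three curves. Thus $\CH_2$ is an
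associative algebra with unit $1=[\Mbar_{0,2}]$, acting on $\CH_1$ from
either side. A series $y\in\CH_2$ with constant term $1$ has the inverse
\begin{equation}\label{eq:inverse}
y^{-1}=\sum_{m\geq0}(1-y)^{\star m}\,.
\end{equation}

Define $\sfK\in\CH_0$, $\sfA\in\CH_1$ and $\sfN\in\CH_2$ by their
coefficients
\[
\sfK_{g,h}=\Omega^S_{g,0,\beta_h}\,,\qquad
\sfA_{g,h}=\Omega^R_{g,1,\beta_h}(F)\,,\qquad
\sfN_{g,h}=\Omega^P_{g,2,\beta_h}(F\otimes\pt)\,.
\]

\begin{thm}\label{thm:gluing}
The series $\sfN$ has constant term $1$, and
\[ \sfK=\sfA\star\sfN^{-1}\star\sfA\,. \]
\end{thm}

\subsection{Invariance property}
We also recover the following statement, conjectured in~\cite{OP16} and
proved in~\cite{Bu19}. The brackets denote reduced descendent invariants.

\begin{cor}\label{cor:inv}
Let $\beta$ and $\beta'$ be primitive effective classes on K3 surfaces $S$
and $S'$. Let $\varphi\colon H^2(S,\BR)\to H^2(S',\BR)$ be an isometry with
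$\varphi(\beta)=\beta'$, extended to all cohomology so as to preserve $\one$
and $\pt$. Then
\[
\Big\langle\prod_i\tau_{a_i}(w_i)\Big\rangle^S_{g,\beta}
=\Big\langle\prod_i\tau_{a_i}(\varphi(w_i))\Big\rangle^{S'}_{g,\beta'}\,.
\]
\end{cor}

\subsection{Outline}
In Section~\ref{sec:def} we show that $Z^S_{g,n,\beta}(\alpha)$ is fixed by
every isometry fixing $\beta$. Section~\ref{sec:inv} lists the invariant
tensors and deduces Theorem~\ref{thm:1} and Corollary~\ref{cor:inv}.
Theorems~\ref{thm:2} and~\ref{thm:gluing} are proved in
Section~\ref{sec:glue}.

\section{Deformations}\label{sec:def}

\subsection{Choice of surface}\label{subsec:standard}
Let $\beta$ be primitive, with $\langle\beta,\beta\rangle=2h-2$. Like the
earlier proofs, ours starts from three standard facts.
\begin{enumerate}
\item Along a deformation of $S$ on which $\beta$ stays algebraic, parallel
transport preserves the image of the reduced class in
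$H^*(\Mbar_{g,n}\times S^n)$. The same holds with cotangent line classes
inserted~\cite{BL00,MPT10}.
\item If $h<0$, the reduced class vanishes~\cite[Prop.\ 3]{PY20}.
\item If $h\geq0$, such deformations connect $(S,\beta)$ to the class
$\beta_h$ on any elliptic K3 surface with a section;
see~\cite{BL00} and~\cite[Sec.\ 2.1]{MPT10}.
\end{enumerate}
Parallel transport respects $\beta$, $\pt$, the diagonals and the
intersection form. We may therefore assume that $h\geq0$ and that
$\beta=\beta_h$ on an elliptic K3 surface of our choice.

\subsection{Symmetry}
Put $V=H^2(S,\BC)$ and let $G\subset\Orth(V)$ be the stabilizer of $\beta$.
It acts on $H^*(S)$, fixing $\one$ and $\pt$, and hence on $H^*(S^n)$. The
group $G$ is isomorphic to $\Orth_{21}$ if $\langle\beta,\beta\rangle\neq0$
and to $\Orth_{20}\ltimes\BC^{20}$ otherwise. In both cases it has two
components, distinguished by the determinant. Identify $\Lambda^2V$ with
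$\mathfrak{so}(V)$ by
\[ (a\wedge b)(c)=\langle b,c\rangle a-\langle a,c\rangle b\,. \]
The Lie algebra of $G$ is then $\Lambda^2(\beta^\perp)$.

\begin{prop}\label{prop:sym}
For $\alpha\in R^*(\Mbar_{g,n})$ and $a_i\geq0$, the group $G$ fixes
\[
z=\ev_*\Big(\pi^*\alpha\cdot\prod_i\psi_i^{a_i}
\cap[\Mbar_{g,n}(S,\beta)]^{red}\Big)\,.
\]
\end{prop}

\begin{proof}
We choose $S$ to be the minimal resolution of the Weierstrass fibration
\[ y^2=x^3+f_4\,x^2+f_3f_5\,x+f_3^2f_6\,, \]
where $f_d$ is a general binary form of degree $d$. By Bertini's theorem,
its only singularities are the three nodes $x=y=f_3=0$. So $S$ is an
elliptic K3 surface with a section. The involution $y\mapsto-y$ lifts to an
automorphism $\sigma$ of $S$ which preserves $B$ and $F$, and therefore
$\sigma^*z=z$.

The quotient $S/\sigma$ is the Hirzebruch surface $\BF_4$ blown up at three
points. Thus the invariant part of $V$ has dimension $5$ and is spanned by
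divisors. In particular
\[ \det(\sigma^*|_V)=(-1)^{17}=-1\,, \]
and it remains to prove that $\Lambda^2(\beta^\perp)$ annihilates
$z$.\footnote{What follows is an infinitesimal form of the classical
computation of the Hodge group of a general K3 surface, recalled
in~\cite[Sec.\ 1.2]{Bu19}.}

Let $L$ be an ample class not proportional to $\beta$. The subspace
$W=\{\beta,L\}^\perp\subset V$ is nondegenerate by the Hodge index theorem.
The small deformations of $S$ keeping $\beta$ and $L$ algebraic are
projective. By the local Torelli theorem~\cite[Ch.\ 6]{Hu16}, the classes
$\xi$ of their holomorphic $2$-forms cover a non-empty connected open subset
$U$ of the smooth locus of the isotropic cone in $W$. For the Hodge
structure defined by $\xi$, the operator $\xi\wedge\bar\xi$ acts on
$H^{p,q}(S^n)$ by the scalar $\frac12(p-q)\langle\xi,\bar\xi\rangle$. By
deformation invariance, $z$ is algebraic for each of these Hodge structures.
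Hence
\[ (\xi\wedge\bar\xi)\,z=0\qquad\text{for all }\xi\in U\,. \]
The elements $\xi\wedge\bar\xi$ span $\Lambda^2W$. Indeed, a bilinear form
which vanishes on all pairs $(\xi,\bar\xi)$ vanishes on all pairs
$(\xi,\bar\xi')$ with $\xi,\xi'\in U$, by the identity theorem. Since the
cone is irreducible and spans $W$, so does $U$ span $W$, and the form is
zero. We conclude that $\Lambda^2W$ annihilates $z$.

The Picard rank of $S$ is at least $5$, so there are ample classes
$L_1,L_2,L_3$ which are linearly independent modulo $\beta$. Extend the
three functionals $\langle L_k,-\rangle$ to coordinates on $\beta^\perp$,
and let $(e_i)$ be the dual basis. Given $i$ and $j$, pick $k\in\{1,2,3\}$
different from both. Then $e_i,e_j\in\{\beta,L_k\}^\perp$, so
$e_i\wedge e_j$ annihilates $z$.
\end{proof}

\section{Invariant theory}\label{sec:inv}

Let $\Delta\in H^*(S^2)$ be the class of the diagonal. We call a class in
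$H^*(S^n)$ a \emph{monomial} if, after a permutation of the $n$ factors, it
is a tensor product of copies of $\one$, $\beta$, $\pt$ and $\Delta$. The
next lemma is classical. We include the usual transfer argument, which
covers isotropic $\beta$ as well.

\begin{lemma}\label{lem:inv}
We have $H^*(S^n)^G=R^*(S^n)$, and this space is spanned by monomials.
\end{lemma}

\begin{proof}
Monomials lie in $R^*(S^n)$, and $R^*(S^n)$ consists of invariants. Write
\[ \Delta=\one\otimes\pt+Q+\pt\otimes\one\,,\qquad Q\in V\otimes V\,. \]
It suffices to show that every $w\in(V^{\otimes m})^G$ is a linear
combination of permuted tensor products of copies of $\beta$ and $Q$.

Let $X\subset V$ be the quadric
$\langle x,x\rangle=\langle\beta,\beta\rangle$. By Witt's theorem,
$X\setminus\{0\}=\Orth(V)/G$. So $\gamma\beta\mapsto\gamma w$ is an
$\Orth(V)$-equivariant morphism $X\setminus\{0\}\to V^{\otimes m}$. Since
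$X$ is normal of dimension $21$, it extends to $X$, and then to a polynomial
map $f\colon V\to V^{\otimes m}$. Averaging over the reductive group
$\Orth(V)$ makes $f$ equivariant without changing $f|_X$. By Weyl's first
fundamental theorem~\cite{We39}, the invariant function
\[ \langle f(x),v_1\otimes\cdots\otimes v_m\rangle \]
is a polynomial in the pairings among $x,v_1,\ldots,v_m$. It is linear in
each $v_i$, and setting $x=\beta$ gives the claim.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:1}]
Combine Proposition~\ref{prop:sym} and Lemma~\ref{lem:inv}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:inv}]
Both sides vanish if $h<0$. Otherwise let $z$ and $z'$ be the classes of
Proposition~\ref{prop:sym} for $S$ and $S'$, with $\alpha=1$. By
Section~\ref{subsec:standard}, some parallel transport $\rho$ sends
$(\beta,z)$ to $(\beta',z')$. As $\rho^{-1}\varphi\in G$, we get
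$\varphi(z)=z'$. Now pair with
$\varphi(w_1)\otimes\cdots\otimes\varphi(w_n)$.
\end{proof}

\section{Splitting and gluing}\label{sec:glue}

The proof of Theorem~\ref{thm:2} has three steps:
\begin{enumerate}
\item The splitting axioms reduce the theorem to $n=0$.
\item Three degenerations give Theorem~\ref{thm:gluing}.
\item The series $\sfA$ and $\sfN$ are tautological by known results.
\end{enumerate}

\subsection{Removing insertions}
Abbreviate $\Omega_{g,n}=\Omega^S_{g,n,\beta}$. Let $\phi$ forget the last
marking, and let $\iota\colon\Mbar_{g,n+2}\to\Mbar_{g+1,n}$ identify the
last two. The reduced classes obey the unit, divisor and loop axioms
\begin{align}
\phi^*\Omega_{g,n}(v)&=\Omega_{g,n+1}(v\otimes\one)\,,\label{eq:unit}\\
\phi_*\Omega_{g,n+1}(v\otimes D)
 &=\langle D,\beta\rangle\,\Omega_{g,n}(v)\,,\qquad D\in V\,,\label{eq:div}\\
\iota^*\Omega_{g+1,n}(v)&=\Omega_{g,n+2}(v\otimes\Delta)\,.\label{eq:loop}
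\end{align}
For a separating boundary map $j$, exactly one side carries the class
$\beta$:
\begin{equation}\label{eq:split}
j^*\Omega(v)=\big(\Omega\boxtimes\Omega^0+\Omega^0\boxtimes\Omega\big)
(v\otimes\Delta)\,.
\end{equation}
Here $\Delta$ is inserted at the two branches of the node, and
\[
\Omega^0_{g,n}(v_1\otimes\cdots\otimes v_n)
=\int_S(24\,\pt)^g\,v_1\cdots v_n\ \in H^0(\Mbar_{g,n})
\]
is the ordinary class in degree zero; see~\cite[Sec.\ 7]{MPT10}.

These rules are used in~\cite{MPT10} to lower the genus at the cost of new
insertions. We read them in the other direction. For diagonals, this is the
idea of trading insertions for nodes from~\cite{ABPZ23}.

\begin{lemma}\label{lem:remove}
If $\Omega_{g,0}$ is tautological for all $g\geq2$, then $\Omega_{g,n}(v)$
is tautological for all stable $(g,n)$ and all $v\in R^*(S^n)$.
\end{lemma}

\begin{proof}
Call $v\in H^*(S^n)$ \emph{good} if $\Omega_{g,n}(v)$ is tautological for
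every $g$ with $2g-2+n>0$. Good classes form a subspace which is stable
under permutations, and the empty tensor is good by assumption. By
Lemma~\ref{lem:inv}, it is enough to check that a good class $v$ stays good
when tensored with $\one$, $\Delta$, $\pt$ or $\beta$.

\noindent{\bf Unit.} Use \eqref{eq:unit}. This leaves out only $\Mbar_{0,3}$
and $\Mbar_{1,1}$, whose cohomology is entirely tautological.

\noindent{\bf Diagonal.} Use \eqref{eq:loop}.

\noindent{\bf Point.} Let $j_0\colon\Mbar_{g,n+1}\to\Mbar_{g+1,n}$ attach a
fixed elliptic tail at the last marking. By \eqref{eq:split},
\[ j_0^*\,\Omega_{g+1,n}(v)=24\,\Omega_{g,n+1}(v\otimes\pt)+c\,, \]
where $c\in H^0(\Mbar_{g,n+1})$ is the term in which the tail carries
$\beta$. Hence $v\otimes\pt$ is good.

\noindent{\bf Curve class.} The three cases above show that
\[ v\otimes Q=v\otimes(\Delta-\one\otimes\pt-\pt\otimes\one) \]
is good. By \eqref{eq:div}, we have
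$\phi_*\Omega_{g,n+2}(v\otimes Q)=\Omega_{g,n+1}(v\otimes\beta)$.
\end{proof}

\subsection{Degenerations}
We use Li's degeneration formula~\cite{Li02} for a surface breaking into
$X_1\cup_EX_2$ and a curve class meeting $E$ once. In this situation the
domain has one connected piece on each side, and the two pieces meet in one
node of contact order $1$. The formula has no combinatorial factors. It says
that the Gromov--Witten class of the general fiber is obtained by gluing the
relative classes of $(X_1,E)$ and $(X_2,E)$, with the diagonal of $E$
inserted at the relative markings, and summing over the distributions of
genus, degree and markings.

\begin{proof}[Proof of Theorem~\ref{thm:gluing}]
Let $\omega\in H^2(E)$ be the point class. We write relative insertions to
the left of a bar and list the relative marking first. Define
$\sfr\in\CH_1$ and $\sft\in\CH_2$ by
\[
\sfr_{g,h}=\Omega^{R/E}_{g,\beta_h}(\one\,|\,\emptyset)\,,\qquad
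\sft_{g,h}=\Omega^{P/E}_{g,\beta_h}(\omega\,|\,F)\,.
\]
Exactly one curve of class $B$ passes through a given point of $P$. So
$\sft$ has constant term $1$ and is invertible. Let $\bar\sft$ be obtained
from $\sft$ by exchanging the two markings. We claim that
\begin{equation}\label{eq:three}
\sfK=\sfr\star\sfr\,,\qquad
\sfA=\sfr\star\sft=\bar\sft\star\sfr\,,\qquad
\sfN=\bar\sft\star\sft\,.
\end{equation}
Granting this, $\sfN$ has constant term $1$ and
\[
\sfA\star\sfN^{-1}\star\sfA
=\sfr\star\sft\star\sft^{-1}\star\bar\sft^{-1}\star\bar\sft\star\sfr
=\sfK\,.
\]

\noindent{\bf First identity.} This is the degeneration formula for the
reduced class under $S\rightsquigarrow R\cup_ER$, taken without
insertions~\cite[Sec.\ 2.3 and 4]{MPT10}.

\noindent{\bf Second identity.} Degenerate $R\rightsquigarrow R\cup_EP$ to
the normal cone of $E$, and move the insertion $F$ to $P$. All fibers of $R$
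are irreducible, so a curve of class $\beta_{h'}$ on $R$ consists of fibers
and one section, of class $B+kF$ for some $k$. Sections have square $-1$, so
$k=0$ and the section is $B$. On the bubbles $E\times\BP^1$ of an expanded
target, every section is constant over $E$. The relative evaluation map of
$(R,E)$ therefore has constant value $B\cap E$. Only the term
$\one\otimes\omega$ of the diagonal contributes, which gives
$\sfA=\sfr\star\sft$. Reading the chain backwards gives
$\sfA=\bar\sft\star\sfr$.

\noindent{\bf Third identity.} We use translations of $E$, as
in~\cite[Sec.\ 5]{OkP06}. Let $M$ be the moduli space of relative maps
defining $\sft_{g,h}$, and let $e_0,e_1\colon M\to E$ be the $E$-coordinates
of the relative and the interior marking. Translation identifies $M$ with
$E\times M_0$, where $M_0=e_0^{-1}(0)$. The obstruction theory is
translation invariant and descends to $M_0$, so
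\[ [M]^{vir}=[E]\times[M_0]^{vir}\,. \]
The map $\pi$ and the class $\ev^*F$ are pulled back from $M_0$. Each $e_i$
is an isomorphism on the fibers of $M\to M_0$, so the fiber integral of
$e_i^*\eta$ is the number $\int_E\eta$, for every $\eta\in H^*(E)$. Apply
this first to $e_0^*\eta$, and then to $e_1^*\omega$, noting that
$\pt=\omega F$ on $P$. We find
\begin{equation}\label{eq:translation}
\Omega^{P/E}_{g,\beta_h}(\eta\,|\,F)=\sft_{g,h}\int_E\eta\,,\qquad
\Omega^{P/E}_{g,\beta_h}(\one\,|\,\pt)=\sft_{g,h}\,.
\end{equation}
Now degenerate $P\rightsquigarrow P\cup_EP$, with $F$ on the first component
and $\pt$ on the second. By \eqref{eq:translation}, only the term
$\omega\otimes\one$ of the diagonal contributes, and its contribution is
$\bar\sft\star\sft$. This proves \eqref{eq:three}.\footnote{The
invertibility of $\sft$ is the triangular relation between absolute and
relative theories used in~\cite{MP06,MPT10,Bu19}. The third identity is what
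allows us to avoid computing $\sft$.}
\end{proof}

\subsection{Toric surfaces and curves}
The Gromov--Witten classes of a nonsingular projective variety are
tautological if the variety is toric~\cite{GP99} or a
curve~\cite{FP05,Ja17}.

\begin{proof}[Proof of Theorem~\ref{thm:2}]
By Section~\ref{subsec:standard} and Lemma~\ref{lem:remove}, we must show
that $\sfK$ has tautological coefficients.

The surfaces obtained from $\BP^2$ by nine successive point blow-ups form a
connected family, which contains $R$ and a toric surface. Hence $\sfA$ is
tautological. The coefficients $\sfN_{0,h}$ are numbers. For $g\geq1$,
Behrend's product formula~\cite{Be99} reads
\[
\sfN_{g,h}=\Omega^E_{g,2,h}(\one\otimes\omega)\cup
\Omega^{\BP^1}_{g,2,1}(\pt\otimes\pt)\,.
\]
Hence $\sfN$ is tautological, and so is $\sfN^{-1}$ by \eqref{eq:inverse}.
Therefore $\sfK=\sfA\star\sfN^{-1}\star\sfA$ is tautological.
\end{proof}

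Lemmas~\ref{lem:inv} and~\ref{lem:remove} do not use primitivity. The
extension of Theorem~\ref{thm:2} to all curve classes, expected
in~\cite{Bu19} and not proved here, is thus equivalent to its case $n=0$.

\end{document}
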